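\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\col}{\colon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trop}{\textnormal{trop}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The automorphism group of $M_{0,w}^{\trop}$ and $\overline{M}_{0,w}^{\trop}$]{The automorphism group of $M_{0,w}^{\trop}$ and $\overline{M}_{0,w}^{\trop}$ for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism groups of the tropical Hassett spaces $M_{0,w}^{\trop}$ and $\overline{M}_{0,w}^{\trop}$ for every weight vector $w$. They are explicit iterated semidirect products of symmetric groups. If the total weight exceeds $4$, then every automorphism is a permutation of the markings, and the constant $4$ is optimal for each number $n\geq5$ of markings.
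\end{abstract}

\maketitle

\section{Introduction}

By work of Bruno and Mella \cite{BM} and of Massarenti \cite{Ma}, the automorphisms of the moduli space $\overline{M}_{g,n}$ of stable curves are, with few exceptions, the relabelings of the marked points. Hassett \cite{H} placed $\overline{M}_{g,n}$ in a family of compactifications $\overline{M}_{g,w}$ indexed by weight vectors $w\in(0,1]^n$. Massarenti and Mella \cite{MM} computed their automorphism groups in positive genus, and for certain weights in genus $0$.

The tropical versions $M_{g,w}^{\trop}$ and $\overline{M}_{g,w}^{\trop}$ of these spaces were introduced in \cite{CHMR} and \cite{U}. When all weights equal $1$, Abreu and Pacini \cite{AP} proved that the automorphism group in genus $0$ is $S_n$ for $n\geq5$ and $S_3$ for $n=4$. Grindstaff \cite{Gr} obtained the analogous result for isometries, and Kannan \cite{K} treated every genus. Freedman, Hlavinka and Kannan \cite{FHK} then allowed weights. Let $K_w$ be the simplicial complex of sets of markings of weight at most $1$. They proved that the group is $\Aut(K_w)$ when $g\geq1$ and $2g-2+n\geq3$, and they settled the remaining cases of positive genus. In genus $0$ they proved the same formula for heavy/light weights, and observed that it fails in general. Indeed, the link $\Delta_{0,w}$ of $M_{0,w}^{\trop}$ can be disconnected and can have torsion in its fundamental group \cite{CMPRS}.

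This leaves two questions:
\begin{enumerate}
\item what is the automorphism group of $M_{0,w}^{\trop}$ and $\overline{M}_{0,w}^{\trop}$ for an arbitrary $w$?
\item how large must the total weight be to force this group to be $\Aut(K_w)$?
\end{enumerate}
Theorem \ref{thm:main} answers Question (1) with no hypothesis on $w$. Together with \cite{FHK}, it completes the computation of the automorphism groups of all tropical Hassett spaces. To a connected component $Y$ of $\Delta_{0,w}$ we attach, by elementary rules, a list of \emph{blocks} $(T,\Omega)$. Here $T$ is a set of markings that can be permuted on a region $\Omega$ while the rest of $Y$ stays fixed. We also attach numbers $c(Y)\geq0$ and $\epsilon(Y)\in\{0,1\}$, which count involutions of Cremona type. We prove that
\[
\Aut(Y)\simeq(\Z/2)^{c(Y)}\rtimes\bigl(R_Y\rtimes(\Z/2)^{\epsilon(Y)}\bigr),
\]
where $R_Y$ is an explicit iterated semidirect product with one symmetric group $S_T$ for each block. We also decide which components are isomorphic. As for Question (2), total weight greater than $4$ suffices (Corollary \ref{cor:rigid}), and the last section shows that no smaller constant does.

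The proof first passes from $Y$ to a poset of sets of markings. This step is in the spirit of Gallai's theory of transitive orientations \cite{Ga}. We then count walks in the poset, using the classical reflection principle, to show that it remembers the order of the weights up to local symmetries. This refines the count of adjacent cones in \cite{AP}. The proofs do not rely on the earlier computations of automorphism groups.

\section{Preliminaries}

Let $I_n=\{1,\ldots,n\}$. For $A\subseteq I_n$ we write $A^c$ for the complement, $A+i$ and $A-i$ for the result of adding or removing an element, and $S_A$ for the group of permutations of $I_n$ supported on $A$. For $N\subseteq M$ we put $(N,M)=\{B: N\subsetneq B\subsetneq M\}$.

A \emph{weight vector} is a $w\in(0,1]^n$ with $w(I_n)>2$, where $w(A)=\sum_{i\in A}w_i$. A set $A$ is \emph{light} if $w(A)\leq1$ and \emph{heavy} otherwise. The light sets form the complex $K_w$. We put
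\[
P=\{A\subseteq I_n: A\text{ and }A^c\text{ are heavy}\}=\{A: 1<w(A)<w(I_n)-1\}.
\]
A small decrease of the weights does not change $K_w$. So, after renumbering, we assume $w_1<\cdots<w_n$. The definitions below depend only on $K_w$ and on the numbering, and in examples we allow equal weights.

A tree with legs indexed by $I_n$ is \emph{$w$-stable} if at each vertex the number of edges plus the weight of the legs exceeds $2$. The cone complex $M_{0,w}^{\trop}$ has one orthant of edge lengths for each $w$-stable tree, and $\overline{M}_{0,w}^{\trop}$ is the associated extended cone complex; see \cite{ACP}, \cite{CHMR} and \cite{U}.

Each edge of a tree determines a \emph{split} $[A]=\{A,A^c\}$ of the legs. Two splits are \emph{compatible} if a part of one is contained in a part of the other. By \cite{B}, stable trees correspond bijectively to sets of pairwise compatible splits whose parts have at least two elements. Such a tree is $w$-stable exactly when all these parts are heavy. Hence the link $\Delta_{0,w}$ of $M_{0,w}^{\trop}$ is the flag complex of the graph whose vertices are the $[A]$ with $A\in P$, and whose edges join distinct compatible splits. We identify $\Delta_{0,w}$ with this graph. The following reduction is as in \cite[Section 2]{AP}.

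\begin{Prop}\label{prop:link}
We have $\Aut(\overline{M}_{0,w}^{\trop})\simeq\Aut(M_{0,w}^{\trop})\simeq\Aut(\Delta_{0,w})$.
\end{Prop}
\begin{proof}
An integral linear isomorphism of orthants with integral inverse permutes the coordinates. This gives the second isomorphism, and shows that automorphisms of $M_{0,w}^{\trop}$ extend to $\overline{M}_{0,w}^{\trop}$. A morphism of extended cones sends the finite part either to the finite part or to a face at infinity. All cones share the origin. So a self-map of $\overline{M}_{0,w}^{\trop}$ which does not preserve $M_{0,w}^{\trop}$ has its whole image at infinity, and is not an automorphism.
\end{proof}

We order $P$ by inclusion. If $A\subseteq B$ lie in $P$, then so does every set between them. Thus the Hasse diagram of $P$ has an \emph{arc} $A\to A+k$ whenever both sets lie in $P$. We call $k$ the \emph{label} of the arc. Paths, walks and connected components in $P$ refer to this graph, and may use arcs in both directions. Complementation reverses arcs and preserves labels.

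\begin{Lem}\label{lem:label}
Let $A\to A+k$ be an arc and $j<k$. If $j\notin A$ then $A+j\in P$, and if $j\in A$ then $A+k-j\in P$. Hence exactly $k-1$ arcs with label smaller than $k$ have tail $A$ or head $A+k$.
\end{Lem}
\begin{proof}
The weight of the set in question lies between $w(A)$ and $w(A+k)$.
\end{proof}

Fix a connected component $Y$ of $\Delta_{0,w}$, and let $D=\{A\in P:[A]\in Y\}$. Then $D=C\cup C^c$, where $C$ is a component of $P$ and $C^c=\{A^c:A\in C\}$. We say that $Y$ is \emph{folded} if $C=C^c$. By Lemma \ref{lem:label}, the labels occurring in $C$ form an initial segment $J$ of $I_n$, which is all of $I_n$ if $Y$ is folded. The members of $C$ agree outside $J$. The \emph{trace} of $C$ is $\tr(C)=\{A\cap J:A\in C\}$, and the \emph{type} of $Y$ is the unordered pair $\{\tr(C),\tr(C^c)\}$.

An isomorphism of posets is \emph{admissible} if it commutes with complementation. We write $\Aut(D)$ for the group of admissible automorphisms of $D$; it acts on $Y$. We now define three kinds of automorphisms.

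First, put $\epsilon(Y)=1$ if $J\neq\emptyset$, $C\neq C^c$ and $\tr(C)=\tr(C^c)$, and put $\epsilon(Y)=0$ otherwise. If $\epsilon(Y)=1$, let $\kappa\in\Aut(D)$ be the involution which exchanges $C$ and $C^c$ and preserves intersections with $J$.

Second, a \emph{Cremona interval} of $Y$ is an interval $(N,M)\subseteq D$ such that
\begin{itemize}
\item $N\in D$, and $F=M\setminus N$ has at least three elements;
\item every $B\in P$ comparable with a member of $(N,M)$ satisfies $N\subseteq B\subseteq M$.
\end{itemize}
Its \emph{involution} $\rho$ sends $[N\cup G]$ to $[N\cup(F\setminus G)]$ for $\emptyset\neq G\subsetneq F$, and fixes the other vertices of $Y$. If $M\in P$, then $(M^c,N^c)$ is a Cremona interval with the same vertices and the same involution, and we identify the two. Let $c(Y)$ be the number of Cremona intervals of $Y$. (For combinatorial Cremona maps of Bergman fans, see \cite{SW}.)

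Third, let $T\subseteq J$ with $|T|\geq2$. A set $A$ \emph{cuts} $T$ if $\emptyset\neq A\cap T\neq T$. Let $D_T$ be the subgraph of $D$ induced on the sets which cut $T$. A \emph{$T$-patch} is a minimal nonempty union $\Omega$ of components of $D_T$ which is invariant under $S_T$ and under complementation. Every such invariant union is a disjoint union of $T$-patches. In particular, if $T\subseteq U$, then a $T$-patch which meets a $U$-patch is contained in it.

For a $T$-patch $\Omega$ and $\sigma\in S_T$, let $\sigma_\Omega$ act as $\sigma$ on $\Omega$ and as the identity on $D\setminus\Omega$. An arc leaving $\Omega$ ends at a set which does not cut $T$, and $\sigma$ fixes such a set. Hence $\sigma_\Omega\in\Aut(D)$. Let $R_Y$ be the group generated by all the $\sigma_\Omega$. A \emph{block} of $Y$ is a pair $(T,\Omega)$, with $\Omega$ a $T$-patch, which is maximal for inclusion in both entries.

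\section{The result}

Until Theorem \ref{thm:main}, $Y$ and $Y'$ are components of $\Delta_{0,w}$ and $\Delta_{0,w'}$ with at least one edge, and $D$ and $D'$ are the corresponding posets. We begin by comparing isomorphisms $Y\to Y'$ with admissible isomorphisms $D\to D'$.

For $A\in P$ let $L(A)$ be the set of splits $[B]$ with $B\subsetneq A$ heavy. The neighbors of $[A]$ are partitioned into the two \emph{sides} $L(A)$ and $L(A^c)$, and every vertex of one side is adjacent to every vertex of the other. Consider the graph on the neighbors of $[A]$ which joins incompatible splits. We call its isolated vertices the \emph{apexes} of $[A]$, and its other components the \emph{pieces} of $[A]$. Each piece lies in one side. Isomorphisms $Y\to Y'$ preserve apexes and pieces.

\begin{Lem}\label{lem:link}
The side $L(A)$ contains at most one piece and at most one apex. It contains an apex if and only if $A$ contains a unique minimal heavy set $N$ and $N\neq A$. In this case the apex is $[N]$, and the other vertices of $L(A)$ are the $[B]$ with $B\in(N,A)$.
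\end{Lem}
\begin{proof}
Two proper subsets of $A$ give compatible splits exactly when they are nested or disjoint. Let $F$ be the set of $i\in A$ such that $A-i$ is heavy. Then $A\setminus F$ is the intersection of the heavy subsets of $A$. So $A$ has a unique minimal heavy subset if and only if $A\setminus F$ is heavy. If $F=\emptyset$ then $L(A)=\emptyset$, and if $F=\{i\}$ then $L(A)=\{[A-i]\}$.

Assume $|F|\geq2$. Heavy sets have at least two elements, so a heavy $B\subsetneq A$ containing $i\in F$ is incompatible with $A-i$. This applies in particular to $B=A-i'$ with $i'\in F-i$. Hence the heavy proper subsets of $A$ which meet $F$ form one piece. The only other candidate is $A\setminus F$, and it gives an apex if it is heavy.
\end{proof}

We say that an isomorphism $f\col Y\to Y'$ \emph{preserves sides} at a vertex $s$ if it sends the two sides of $s$ onto the two sides of $f(s)$. By Lemma \ref{lem:link} this is automatic if $s$ has no apex.

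\begin{Lem}\label{lem:lift}
An isomorphism $f\col Y\to Y'$ preserves sides at every vertex if and only if it is induced by an admissible isomorphism $D\to D'$. The latter is unique.
\end{Lem}
\begin{proof}
An admissible $g$ inducing $f$ satisfies $f(L(A))=L(g(A))$, so $f$ preserves sides. This equation determines which part of $f[A]$ is $g(A)$, because $[A]$ has a neighbor. Conversely, if $f$ preserves sides, the equation defines a bijection $g$ commuting with complementation. Now $B\subsetneq A$ if and only if $[B]\in L(A)$ and $[A]\in L(B^c)$. Hence $g$ is an isomorphism of posets.
\end{proof}

\begin{Lem}\label{lem:cremona}
The involution $\rho$ of a Cremona interval is an automorphism of $Y$, and it fails to preserve sides exactly at the vertices of the interval. Distinct Cremona intervals have no vertex in common.
\end{Lem}
\begin{proof}
Let $B$ lie in the Cremona interval $(N,M)$. The neighbors of $[B]$ are $[N]$, the vertex $[M]$ if $M\in P$, and the $[E]$ with $E\in(N,B)\cup(B,M)$. Hence $\rho$ is an automorphism. It fixes $[N]$ and exchanges the directions up and down in $(N,M)$. Since $(N,B)\cup(B,M)\neq\emptyset$, it does not preserve sides at $[B]$. At $[N]$ and $[M]$ one side is empty. The neighbors of all remaining vertices are fixed.

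The apexes of $[B]$ are exactly $[N]$ and, if $M\in P$, the vertex $[M]$. As $|M\setminus N|\geq3$, the poset $(N,M)$ is connected. So we recover the vertices of the interval from any one of them, by passing repeatedly to neighbors which are not apexes. We then recover $N$ or $M^c$ from an apex.
\end{proof}

Thus the involutions of the Cremona intervals generate a group $E_Y\simeq(\Z/2)^{c(Y)}$, which meets $\Aut(D)$ trivially.

\begin{Prop}\label{prop:sides}
For every isomorphism $f\col Y\to Y'$ there is $e\in E_Y$ such that $fe$ is induced by an admissible isomorphism. Moreover $\Aut(Y)=E_Y\rtimes\Aut(D)$.
\end{Prop}
\begin{proof}
Suppose that $f$ does not preserve sides at some vertex. This vertex has an apex, so it is $[A]$ for a set $A$ with a unique minimal heavy subset $N\neq A$. The image of $[N]$ is an apex of $f[A]$, so it is $[N']$ with $N'$ a minimal heavy set. The neighbors of $[N]$ are the $[B]$ with $N\subsetneq B\in P$. For each such $B$ write $f[B]=[B']$ with $N'\subsetneq B'$.

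Let $\mathcal U$ be the set of those $B$ whose only minimal heavy subset is $N$, and define $\mathcal U'$ likewise. By Lemma \ref{lem:link}, $B\in\mathcal U$ means that $[N]$ is an apex of $[B]$. So $B\in\mathcal U$ if and only if $B'\in\mathcal U'$. For $B\in\mathcal U$ put
\[
\Lo(B)=(N,B),\qquad \Up(B)=\{E\in P: E\supsetneq B,\ [E]\text{ is not an apex of }[B]\},
\]
and similarly in $\mathcal U'$. By Lemma \ref{lem:link}, the nonempty sets among $\Lo(B)$ and $\Up(B)$ give the pieces of $[B]$. By the same lemma applied to $B^c$, if a superset $M$ of $B$ gives an apex of $[B]$, then $M$ is the unique maximal member of $P$ containing $B$, and $\Up(B)=(B,M)$.

Since $f$ preserves pieces, there are two possibilities. In the first, $\Lo(B)$ and $\Up(B)$ go onto $\Lo(B')$ and $\Up(B')$, and then $f$ preserves sides at $[B]$. In the second, they are not both empty and go onto $\Up(B')$ and $\Lo(B')$ respectively. We then call $B$ \emph{reversed}, and $f$ does not preserve sides at $[B]$. In particular $A$ is reversed.

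We claim that if $B$ is reversed and $E\in\Lo(B)\cup\Up(B)$, then $E$ lies in $\mathcal U$ and is reversed, and $B\in\Lo(E)\cup\Up(E)$.

If $E\in\Up(B)$, then $E'\in(N',B')$. So $E'\in\mathcal U'$ and $E\in\mathcal U$. We have $B\in\Lo(E)$ and $B'\notin\Lo(E')$, so $E$ is reversed. If $E\in\Lo(B)$, then $E\in\mathcal U$ and $E'\supsetneq B'$, so $B'\in\Lo(E')$. Hence $[B]$ is not an apex of $[E]$. Thus $B\in\Up(E)$, and $E$ is reversed. This proves the claim.

Let $\mathcal B$ be the smallest set which contains $A$ and which contains $\Lo(B)\cup\Up(B)$ whenever it contains $B$. By the claim, every $B\in\mathcal B$ is reversed and $\Up(B)=\{E\in\mathcal B:E\supsetneq B\}$. Moreover, for $B,E\in\mathcal B$ we have $E\subsetneq B$ if and only if $E'\supsetneq B'$. So the poset $\Up(B)$ is anti-isomorphic to $(N',B')$.

The sets $B\setminus N$ with $B\in\mathcal B$ are the nonempty faces of a simplicial complex $\Sigma$. Let $F$ be its set of vertices. For $y\in F$ we have $\Lo(N+y)=\emptyset$, so $\Up(N+y)$ is nonempty and is isomorphic to an open interval of a Boolean lattice. Therefore the link of $y$ in $\Sigma$ is the boundary of a simplex with at least two vertices. In particular $|F|\geq3$.

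Let $x$ be the smallest element of $F$ and let $y\in F-x$. Choose a neighbor $z\neq x$ of $y$ in $\Sigma$. By Lemma \ref{lem:label}, $N+y+x\in P$. This set does not contain $z$, so it is not the unique maximal member of $P$ containing $N+y$. Hence it lies in $\Up(N+y)$, and $x$ is a neighbor of $y$. It follows that the link of $x$ is the boundary of the simplex on $F-x$. The link of any other $y$ has all of $F-y$ as vertices: for $|F|=3$ because it has at least two vertices, and for $|F|\geq4$ by the description of the link of $x$. So $\Sigma$ is the boundary of the simplex on $F$. That is, $\mathcal B=(N,M)$ with $M=N\cup F$.

This is a Cremona interval. Indeed, a heavy subset of $B\in\mathcal B$ contains $N$. If $E\in P$ contains $B$ and $E\notin\mathcal B$, choose $y\in B\setminus N$. Then $[E]$ is an apex of $[N+y]$, so $(N+y,E)=\Up(N+y)=(N+y,M)$. This interval is nonempty, so $E=M$.

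Let $\rho$ be the involution of $\mathcal B$. Both $f$ and $\rho$ exchange $\Lo$ and $\Up$ on $\mathcal B$, so $f\rho$ preserves sides at its vertices. At any other vertex, $f\rho$ preserves sides if and only if $f$ does. The first assertion follows by induction on the number of vertices where sides are not preserved, and by Lemma \ref{lem:lift}.

It remains to show that $g\in\Aut(D)$ normalizes $E_Y$. Let $(N,M)$ be a Cremona interval and $F=M\setminus N$. Since $g$ preserves arcs and inclusions, there is an injection $\alpha\col F\to I_n\setminus g(N)$ with $g(N\cup G)=g(N)\cup\alpha(G)$ for all $G\subseteq F$ such that $N\cup G\in D$. Hence the image of $(N,M)$ is a Cremona interval, and $g$ conjugates the one involution to the other.
\end{proof}

We next study admissible isomorphisms. Let $\omega$ be a word in the letters $+$ and $-$. Denote by $\nu_\omega(A)$ the number of walks starting at $A$ whose successive steps go up or down as prescribed by $\omega$. Isomorphisms of posets preserve these numbers.

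\begin{Lem}\label{lem:reflection}
Let $j<k$ be in $J$ and $\pi=(j\,k)$. Let $A\in D$ contain $j$ and not $k$, and assume $\pi A\in D$. Let $Z$ and $Z^*$ be the components of $D_{\{j,k\}}$ containing $A$ and $\pi A$.
\begin{enumerate}
\item If $\pi Z\neq Z^*$, then $\nu_\omega(A)\neq\nu_\omega(\pi A)$ for some $\omega$. For every shortest such word, the sign of $\nu_\omega(A)-\nu_\omega(\pi A)$ is the last letter of $\omega$.
\item If $\pi Z=Z^*$, then $\nu_\omega(A)=\nu_\omega(\pi A)$ for all $\omega$, and $Z\cup Z^*\cup Z^c\cup (Z^*)^c$ is a $\{j,k\}$-patch. Moreover $B\in Z$ if and only if, for some $\ell$, there are more walks of length $\ell$ from $A$ to $B$ than from $\pi A$ to $B$. The symmetric statement holds for $Z^*$.
\end{enumerate}
\end{Lem}
\begin{proof}
Call a walk \emph{inner} if it stays in $D_{\{j,k\}}$, that is, if it uses neither label $j$ nor label $k$. Let $m\leq\infty$ be the least length for which $\pi$ is not a bijection between the inner walks from $A$ and those from $\pi A$. Then $m\geq1$, and $m=\infty$ if and only if $\pi Z=Z^*$.

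A non-inner walk of length at most $m$ leaves $D_{\{j,k\}}$ for the first time at a set fixed by $\pi$. Apply $\pi$ to the part of the walk before this set. This gives a bijection between such walks from $A$ and from $\pi A$, which preserves the word and the endpoint. So up to length $m$ only inner walks contribute to the differences considered. The inner walks from $A$ end precisely at the members of $Z$, those from $\pi A$ end at the members of $Z^*$, and $Z\cap Z^*=\emptyset$. This proves (2).

Let $m$ be finite. The differences vanish for words of length less than $m$. Take an inner walk of length $m$ from $\pi A$ whose last step goes up, from $B$ to $B+i$. We have $\pi B\in D$ by the choice of $m$, and
\[
w(\pi B)<w(\pi B+i)<w(B+i).
\]
Hence $\pi B+i\in D$. So if $\omega$ has length $m$ and ends in $+$, then $\pi$ embeds the inner walks from $\pi A$ with word $\omega$ into those from $A$. Similarly, if an inner walk of length $m$ from $A$ ends by going down from $B$ to $B-i$, then $w(B-i)<w(\pi B-i)<w(\pi B)$. So for words ending in $-$ there is an embedding in the opposite direction. By the choice of $m$, at least one of these embeddings is not onto. This proves (1).
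\end{proof}

\begin{Prop}\label{prop:labels}
For every admissible isomorphism $g\col D\to D'$ there is $r\in R_Y$ such that $gr$ preserves the labels of all arcs.
\end{Prop}
\begin{proof}
Put $h(A)=w(A)-w(A^c)$, and define $h'$ from $w'$ in the same way. Replace $g$ by an element of $gR_Y$ which maximizes
\[
\Phi(g)=\sum_{A\in D}h(A)\,h'(g(A)).
\]
We claim that $g$ preserves the order of the labels among arcs with a common tail. By complementation the same then holds for arcs with a common head, and Lemma \ref{lem:label} shows that $g$ preserves labels.

Suppose instead that $g$ sends $B$, $B+j$, $B+k$ to $B'$, $B'+j'$, $B'+k'$, with $j<k$ and $j'>k'$. Apply Lemma \ref{lem:reflection} to $B+j$ in $D$ and to $B'+k'$ in $D'$. For every word $\omega$,
\[
\nu_\omega(B+j)-\nu_\omega(B+k)=-\bigl(\nu_\omega(B'+k')-\nu_\omega(B'+j')\bigr).
\]
If these numbers were not all zero, case (1) would hold on both sides, and a shortest word would give a contradiction. So case (2) holds on both sides.

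Let $Z$ and $Z^*$ be the components of $D_{\{j,k\}}$ containing $B+j$ and $B+k$, and let $\Omega$ be the patch containing them. By the description in terms of walks, $g(Z)$ and $g(Z^*)$ are the components of $D'_{\{j',k'\}}$ containing $B'+j'$ and $B'+k'$. These are exchanged by $(j'\,k')$. For $\tau=(j\,k)_\Omega$ we have
\[
\Phi(g\tau)-\Phi(g)=\sum_{A\in\Omega}\bigl(h(\tau A)-h(A)\bigr)h'(g(A)).
\]
The contribution of $Z\cup Z^*$ is
\[
2(w_k-w_j)\Bigl(\sum_{E\in g(Z)}h'(E)-\sum_{E\in g(Z^*)}h'(E)\Bigr)=4|Z|(w_k-w_j)(w'_{j'}-w'_{k'})>0.
\]
The set $Z^c\cup(Z^*)^c$ is either equal to $Z\cup Z^*$, or is disjoint from it and contributes the same amount. This contradicts the maximality of $\Phi(g)$.
\end{proof}

We now determine the structure of $R_Y$.

\begin{Lem}\label{lem:mirror}
Let $\Omega$ be a $T$-patch, $A\in\Omega$, $a\in A\cap T$ and $b\in T\setminus A$. Let $\gamma$ be a path from $A$, with no label in $T$, ending at a set incident to an arc with label in $T$. Then $A$ is joined to $(a\,b)A$ by a path consisting of $\gamma$, two arcs with labels $a$ and $b$, and the reverse of $(a\,b)\gamma$. In particular $R_Y$ preserves $C$.
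\end{Lem}
\begin{proof}
The path $\gamma$ lies in $\Omega$, and hence so does $(a\,b)\gamma$. Let $A_1$ be the end of $\gamma$. Suppose $A_1+x\in D$ with $x\in T\setminus A_1$. If $x\neq b$, then $A_1+x$ cuts $T$. So it lies in $\Omega$, and so does $A_1+b$. In either case $A_1+b\in D$, and this set is adjacent to both $A_1$ and $(a\,b)A_1$. Likewise, if $A_1-x\in D$ with $x\in T\cap A_1$, then $A_1-a\in D$ is adjacent to both. The last assertion follows because a path $\gamma$ always exists, as $T\subseteq J$.
\end{proof}

\begin{Lem}\label{lem:wall}
If $\Omega$ is a $T$-patch and $j,k\in T$ are distinct, then $\Omega\cap D_{\{j,k\}}$ is a single $\{j,k\}$-patch.
\end{Lem}
\begin{proof}
This set is a nonempty union of $\{j,k\}$-patches. Let $\Omega_0$ be one of them. Suppose that $A\in\Omega_0$, $\sigma\in S_T$, and $\sigma A$ cuts $\{j,k\}$. Then $\sigma A$ is obtained from $A$ or $(j\,k)A$ by transpositions in $T\setminus\{j,k\}$. By Lemma \ref{lem:mirror} each of these is realized by a path in $D_{\{j,k\}}$, so $\sigma A\in\Omega_0$. Thus $S_T\Omega_0\cap D_{\{j,k\}}=\Omega_0$.

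Any arc in $\Omega$ is carried into $D_{\{j,k\}}$ by some element of $S_T$: send an element of $T$ in its tail to $j$, and an element of $T$ outside its head to $k$. So if one end of the arc lies in $S_T\Omega_0$, the other does too. By minimality $S_T\Omega_0=\Omega$.
\end{proof}

Write $A\sim B$ if $A,B\in D$ lie in one orbit of $\Aut(D)$. For $T\subseteq J$, call $A\in D$ \emph{$T$-symmetric} if $\sigma A\in D$ and $\sigma A\sim A$ for all $\sigma\in S_T$.

\begin{Lem}\label{lem:symmetric}
A set $A\in D_T$ lies in a $T$-patch if and only if it is $T$-symmetric.
\end{Lem}
\begin{proof}
Members of a $T$-patch are clearly $T$-symmetric. For $|T|=2$ the converse follows from Lemma \ref{lem:reflection}. In general, the $T$-symmetric members of $D_T$ form a set invariant under $S_T$ and complementation. So it suffices to show that a neighbor $B\in D_T$ of such a member $A$ is $T$-symmetric. By complementation we may assume $B=A+x$.

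Since $S_T$ is generated by transpositions, it is enough to prove the following: if $\sigma\in S_T$ and $\sigma B\in D$ cuts $\{j,k\}\subseteq T$, then $\sigma B$ is $\{j,k\}$-symmetric. Now $\sigma B$ has a neighbor in $S_TA$ which cuts $\{j,k\}$. If $x\notin T$, take $\sigma A$. If $x\in T$, then $|\sigma B\cap T|\geq2$, and we remove from $\sigma B$ an element of $T\setminus\{j,k\}$. This neighbor is $\{j,k\}$-symmetric, so it lies in a $\{j,k\}$-patch. Hence so does $\sigma B$.
\end{proof}

\begin{Lem}\label{lem:merge}
If a $T$-patch $\Omega$ meets a $U$-patch and $T\cap U\neq\emptyset$, then both are contained in a $(T\cup U)$-patch.
\end{Lem}
\begin{proof}
Let $A$ be a common member. By Lemma \ref{lem:symmetric} we must show that $A$ is $(T\cup U)$-symmetric. Suppose $U\not\subseteq T$. Since $A$ cuts $U$, it cuts some pair $\{t,k\}$ with $t\in T\cap U$ and $k\in U\setminus T$. By induction on $|U\setminus T|$ it suffices to show that $A$ is $(T+k)$-symmetric. By complementation assume $t\in A$ and $k\notin A$.

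Put $\pi=(t\,k)$. Then $A$ lies in a $\{t,k\}$-patch $\Omega_0$, and $\pi A\sim A$. The $S_{T+k}$-orbit of $A$ is the union of the $S_T$-orbits of $A$ and $\pi A$. So we need $\pi A$ to be $T$-symmetric. If $A\cap T=\{t\}$, then $\pi A$ is fixed by $S_T$. Assume $|A\cap T|\geq2$, so that $\pi A$ cuts $T$. We show that $\pi A\in\Omega$.

A path from $A$ with no label in $T+k$ stays in $\Omega\cap\Omega_0$, and its image under $\pi$ is a path in $D_T$. So we may assume that $A$ is incident to an arc with label in $T+k$. There are three cases.
\begin{itemize}
\item If $A+k\in D$, then $A$, $A+k$, $\pi A$ is a path in $D_T$.
\item If $A-x\in D$ with $x\in T\cap A$, then $A-x\in\Omega$. Hence $A-t\in\Omega$, and $\pi A$ is adjacent to $A-t$.
\item If $A+x\in D$ with $x\in T\setminus A$, then $A+x\in\Omega_0$, so $\pi A+x\in D$. Then $A-t+x$, $\pi A+x$, $\pi A$ is a path in $D_T$ which starts in $\Omega$.
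\end{itemize}
In each case $\pi A\in\Omega$.
\end{proof}

\begin{Lem}\label{lem:nested}
Let $(T,\Omega)$ and $(U,\Theta)$ be distinct blocks with $\Omega\cap\Theta\neq\emptyset$. Then $T\cap U=\emptyset$, and either $\Omega\cap\Theta$ is invariant under $S_T$ or $\Theta\subsetneq\Omega$.
\end{Lem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:merge} and maximality. An arc with label in $T$ which is incident to $\Theta$ therefore lies in $\Theta$.

Suppose that such an arc exists. The components of $D_U$ in $\Theta$ are permuted transitively by $S_U$ and complementation, so each of them contains such an arc. For $A\in\Omega\cap\Theta$ we can then apply Lemma \ref{lem:mirror} to $\Omega$ with a path $\gamma$ inside $\Theta$. The resulting path from $A$ to $(a\,b)A$ lies in $D_U$. Hence $\Omega\cap\Theta$ is invariant under $S_T$.

Suppose that no such arc exists. Then $\Omega\cap\Theta$ is a union of components of $D_U$. The paths given by Lemma \ref{lem:mirror} for $\Theta$ have no label in $T$, so $\Omega\cap\Theta$ is invariant under $S_U$. By minimality $\Theta\subseteq\Omega$. The inclusion is strict because $\Omega$ is incident to an arc with label in $T$.
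\end{proof}

For a block $\beta=(T,\Omega)$ put $S_\beta=\{\sigma_\Omega:\sigma\in S_T\}$. The sets $A\cap T$ with $A\in\Omega$ form an $S_T$-invariant family of nonempty proper subsets of $T$. The group $S_T$ acts faithfully on this family, so $S_\beta\simeq S_T$. Let $R_m$ be the group generated by the $S_\beta$ with $|\Omega|\leq m$.

\begin{Prop}\label{prop:R}
The groups $1=R_0\subseteq R_1\subseteq\cdots\subseteq R_{|D|}=R_Y$ are normal in $R_Y$, and
\[
R_m=R_{m-1}\rtimes\prod_{\beta=(T,\Omega),\ |\Omega|=m}S_\beta .
\]
The action is as follows. If $(T,\Omega)$ and $(U,\Theta)$ are distinct blocks with $|\Theta|\leq|\Omega|$, and $\sigma\in S_T$, $\tau\in S_U$, then $(U,\sigma_\Omega(\Theta))$ is a block and
\begin{equation}\label{eq:conj}
\sigma_\Omega\,\tau_\Theta\,\sigma_\Omega^{-1}=\tau_{\sigma_\Omega(\Theta)}.
\end{equation}
\end{Prop}
\begin{proof}
By Lemma \ref{lem:wall}, a transposition acting on a patch agrees with the same transposition acting on any larger patch. Hence the $S_\beta$ generate $R_Y$.

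Let $(T,\Omega)$ and $(U,\Theta)$ be distinct blocks with $|\Theta|\leq|\Omega|$. If $\Omega\cap\Theta=\emptyset$, then \eqref{eq:conj} is clear. Otherwise Lemma \ref{lem:nested}, with the roles exchanged, shows that $T\cap U=\emptyset$ and that $\Omega\cap\Theta$ is invariant under $S_U$. So $\sigma_\Omega(\tau A)=\tau(\sigma_\Omega A)$ for $A\in\Theta$. Also, $\sigma_\Omega$ is an automorphism of the graph $D_U$. Hence $\sigma_\Omega(\Theta)$ is a $U$-patch and \eqref{eq:conj} holds. In both cases we see that
\begin{equation}\label{eq:inv}
\tau_\Theta(\Omega)=\Omega\quad\text{and}\quad\tau_\Theta(A)\cap T=A\cap T\ \text{ for all }A\in\Omega.
\end{equation}
If $|\Theta|\geq|\Omega|$, then $\sigma_\Omega(\Theta)=\Theta$ by Lemma \ref{lem:nested}. In particular, the groups of distinct blocks of equal size commute.

Thus $\sigma_\Omega$ and its inverse send every block other than $(T,\Omega)$ to a patch with the same set of markings. Suppose $\sigma_\Omega(\Theta)\neq\Theta$, and let $(U_1,\Theta_1)$ be a block containing $(U,\sigma_\Omega(\Theta))$. It differs from $(T,\Omega)$, because $T\cap U=\emptyset$. So $\sigma_\Omega^{-1}(\Theta_1)$ is a $U_1$-patch containing $\Theta$. By maximality of $(U,\Theta)$, we get $(U_1,\Theta_1)=(U,\sigma_\Omega(\Theta))$.

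It follows from \eqref{eq:conj} that each $R_m$ is normal. Finally, suppose that a product of elements $\sigma^\beta\in S_\beta$, one for each block of size $m$, lies in $R_{m-1}$. Fix one such block $\beta=(T,\Omega)$. By \eqref{eq:inv}, the other factors and the elements of $R_{m-1}$ preserve $\Omega$ and leave $A\cap T$ unchanged for $A\in\Omega$. So $\sigma^\beta$ fixes all these sets $A\cap T$, and is the identity.
\end{proof}

\begin{Thm}\label{thm:main}
Let $w$ be any weight vector.
\begin{enumerate}
\item For every connected component $Y$ of $\Delta_{0,w}$,
\[
\Aut(Y)\simeq(\Z/2)^{c(Y)}\rtimes\bigl(R_Y\rtimes(\Z/2)^{\epsilon(Y)}\bigr).
\]
The first factor is generated by the involutions of the Cremona intervals, the last is generated by $\kappa$ if $\epsilon(Y)=1$, and $R_Y$ is the iterated semidirect product of Proposition \ref{prop:R}. In particular
\[
|\Aut(Y)|=2^{c(Y)+\epsilon(Y)}\prod_{\textnormal{blocks }(T,\Omega)}|T|!\,.
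\]
\item A component of $\Delta_{0,w}$ and a component of $\Delta_{0,w'}$ are isomorphic if and only if they have the same type and are both folded or both not folded. For $w=w'$, having the same type suffices.
\item Let $Y_1,\ldots,Y_s$ represent the types of the components of $\Delta_{0,w}$, and let $m_i$ be the number of components of the type of $Y_i$. Then
\[
\Aut(\overline{M}_{0,w}^{\trop})\simeq\Aut(M_{0,w}^{\trop})\simeq\prod_{i=1}^s\Aut(Y_i)\wr S_{m_i}.
\]
\end{enumerate}
\end{Thm}
\begin{proof}
A component is a single vertex if and only if $J=\emptyset$. It then has no blocks and no Cremona intervals, and (1) and (2) are clear. So we consider components with an edge.

Let $g\col D\to D'$ be an admissible isomorphism which preserves labels. Then $J'=J$. The symmetric difference of $A$ and $g(A)$ is constant on each component of $D$. It contains no $j\in J$, as we see at the tail of an arc with label $j$. Hence
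\begin{equation}\label{eq:trace}
g(A)\cap J=A\cap J\quad\text{for all }A\in D.
\end{equation}

For $D'=D$, this shows that $g$ is the identity if it preserves $C$, and that otherwise $\epsilon(Y)=1$ and $g=\kappa$. By Proposition \ref{prop:labels} and Lemma \ref{lem:mirror}, $R_Y$ is therefore the stabilizer of $C$ in $\Aut(D)$, and $\Aut(D)=R_Y\rtimes(\Z/2)^{\epsilon(Y)}$. Now (1) follows from Propositions \ref{prop:sides} and \ref{prop:R}.

If $Y\simeq Y'$, then Propositions \ref{prop:sides} and \ref{prop:labels} give an admissible isomorphism $D\to D'$ which preserves labels. So $D$ and $D'$ have the same number of components, and the types agree by \eqref{eq:trace}.

Conversely, suppose $\tr(C)=\tr(C')$. Then $J=J'$, and matching intersections with $J$ gives an isomorphism of posets $C\to C'$. If neither component is folded, it extends by complementation to an admissible isomorphism $D\to D'$. If both are folded, then $J=I_n=I_{n'}$ and $C=C'$. When $w=w'$ and one component is folded, we again have $J=I_n$, so $C=C'$. This proves (2). Part (3) follows from (2) and Proposition \ref{prop:link}.
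\end{proof}

\begin{Cor}\label{cor:rigid}
Assume that $I_n$ is not the union of two light sets and two further markings. This holds if $w(I_n)>2+w_{n-1}+w_n$, and in particular if $w(I_n)>4$. Then permutation of the markings gives isomorphisms
\[
\Aut(K_w)\simeq\Aut(M_{0,w}^{\trop})\simeq\Aut(\overline{M}_{0,w}^{\trop}).
\]
\end{Cor}
\begin{proof}
Let $A_0\subseteq A_1$, with $A_0$ and $A_1^c$ light. A maximal chain of sets from $A_0$ to $A_1$ begins with light sets and ends with sets whose complement is light. By hypothesis at least two sets lie between these two runs, and they belong to $P$. So two maximal chains which differ in one set share a member of $P$. Any two maximal chains are related by such changes. Hence the members of $P$ between $A_0$ and $A_1$ form a nonempty connected graph.

Taking $A_0=\emptyset$ and $A_1=I_n$, we see that $Y=\Delta_{0,w}$ is connected and folded. So $D=P$ and $\epsilon(Y)=0$. Taking $A_0=\{j\}$ and $A_1=I_n-k$, we see that each $D_{\{j,k\}}$ has exactly two components, which are exchanged by complementation.

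Suppose that $(N,M)$ is a Cremona interval, and take distinct $j,k\in M\setminus N$. The members of $(N,M)$ which cut $\{j,k\}$ form a union of components of $D_{\{j,k\}}$, and both components occur. Then $N$ lies in a set and in its complement, which is absurd. So $c(Y)=0$ and $\Aut(Y)=R_Y$.

Every $\{j,k\}$-patch is all of $D_{\{j,k\}}$. By Lemma \ref{lem:wall}, $R_Y$ is therefore generated by transpositions of $I_n$ which preserve $P$. By hypothesis a minimal heavy set has heavy complement, so a set is heavy if and only if it contains a member of $P$. Hence these transpositions lie in $\Aut(K_w)$.

Conversely, $\Aut(K_w)$ acts on $P$ by admissible automorphisms. The action is faithful, since for $j\neq k$ some member of $P$ contains $j$ and not $k$. By Lemma \ref{lem:lift} the action on $Y$ is faithful too.
\end{proof}

\section{Final remarks and further questions}

When all weights equal $1$, we recover the theorem of \cite{AP}. For $n\geq5$ Corollary \ref{cor:rigid} gives $S_n$. For $n=4$ there are three components, each a single vertex, and Theorem \ref{thm:main} gives $S_3$. For the Losev--Manin weights $(\delta,\ldots,\delta,1,1)$, with $m\geq3$ weights $\delta\leq1/m$, there is one component. It has $c=0$, $\epsilon=1$ and one block, with $T=I_m$. The group is $S_m\times\Z/2$, as in \cite{FHK}.

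The constant $4$ in Corollary \ref{cor:rigid} cannot be lowered for any $n\geq5$. Let $m=n-4$, let $\delta>0$ be small, and take $m$ weights equal to $\delta$ and four weights equal to $1-m\delta$. The total weight is $4-3m\delta$. The members of $P$ are the sets containing exactly two of the last four markings. So $\Delta_{0,w}$ has three components, and each trace consists of all subsets of $I_m$. Each component has $\epsilon=1$ and $R_Y\simeq S_m$. It has $c=1$ if $m\geq3$, and $c=0$ otherwise. The automorphism group has order $6\,(2^{1+c}\,m!)^3$, which exceeds $|\Aut(K_w)|=24\,m!$.

Connectedness does not force automorphisms to be permutations either. For
\[
w=\bigl(\tfrac15,\tfrac15,\tfrac7{10},\tfrac7{10},\tfrac7{10},\tfrac7{10}\bigr)
\]
the complex $\Delta_{0,w}$ is connected and $c=\epsilon=0$. There is one block with $T=\{3,4,5,6\}$. There are three blocks with $T=\{1,2\}$, one for each way of dividing $\{3,4,5,6\}$ into two pairs. The group is $(\Z/2)^3\rtimes S_4$, while $\Aut(K_w)=S_2\times S_4$.

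Any answer to Question (1) of the introduction has to involve the subset sums of $w$. Let $a_1,\ldots,a_n$ be positive integers smaller than $s$ with sum $2s$, and put $w_i=a_i/(s-\frac12)$. Then $\Delta_{0,w}$ is the discrete set of partitions of the $a_i$ into two parts of equal sum, and the automorphism group is the full symmetric group on this set.

Nevertheless the group is always of a restricted kind. By Theorem \ref{thm:main}, each of its composition factors is $\Z/2$, $\Z/3$ or an alternating group. We leave open the following questions:
\begin{enumerate}
\item which abstract groups occur in Theorem \ref{thm:main}? (In positive genus the groups are direct products of symmetric groups, by \cite{FHK}.)
\item outside the range of Corollary \ref{cor:rigid}, which automorphisms of $M_{0,w}^{\trop}$ come from automorphisms of $\overline{M}_{0,w}$ that preserve the divisor of singular curves?
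\end{enumerate}

\end{document}
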